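\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{The Erd\H{o}s Matching Problem in Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simplest family of $k$-sets with no $s+1$ pairwise disjoint members consists of all the sets that meet $s$ fixed vertices.
The Erd\H{o}s matching problem asks when this family is the largest one inside the complete complex.
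For $s=1$, the conjectures of Holroyd--Talbot and Borg ask the same question inside an arbitrary simplicial complex.
We prove that a union of $s$ stars is optimal, for all $s$ and $k$, in \emph{every} complex in which each face with $k-1$ vertices lies in at least $Csk$ faces with $k$ vertices.
Here $C$ is an absolute constant, and the condition is best possible up to its value.
The result allows weights, identifies the extremal families and comes with a linear stability estimate.

The main tool is a bootstrapping theorem that turns an estimate inside the links of single vertices into a bound on the whole family, with no loss depending on $k$.
It takes the place of the spread lemma and avoids the logarithmic factor of that lemma.

We also determine, up to a constant factor, how quickly the weights of a hereditary family have to decay for Chv\'atal's theorem on intersecting families to extend to matchings.
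\end{abstract}

\section{Introduction}\label{sec:introduction}
How large can a family of $k$-sets be if it has no $s+1$ pairwise disjoint members?
When all $k$-subsets of an $n$-set are available, this is the matching problem of Erd\H{o}s~\cite{Erd65}, whose case $s=1$ is the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61}.
For large $n$ the best choice is to take all the sets that meet $s$ fixed vertices.
The range in which this is known went from $n$ of order $sk^3$~\cite{BDE76} to order $sk^2$~\cite{HLS12}, and then to the correct order $sk$~\cite{Fra13,FK22}.
A second line of work keeps $s=1$ and allows only the faces of a given simplicial complex~\cite{Chv74,HT05,Bor09,Kup23,CLL26}.
This paper treats the common generalization, in which both $s$ and the complex are arbitrary.
It has three contributions.

\paragraph{Matchings in an arbitrary complex}
Holroyd and Talbot~\cite{HT05} conjectured that a star is a largest intersecting family of independent $k$-sets in any graph whose maximal independent sets have at least $2k$ vertices.
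Borg~\cite{Bor09} extended the conjecture to all simplicial complexes and proved it when the maximal faces have size of order $k^3$.
Kupavskii~\cite{Kup23} lowered this to $k$ times a polylogarithmic factor.
We prove the corresponding statement for every $s$ when the maximal faces have size at least a constant times $sk$.
Thus no complex requires more than a constant factor beyond what the complete complex requires.

\paragraph{Doing without the spread lemma}
Frankl's proof of the linear range for the complete complex~\cite{Fra13} uses shifting, which does not preserve a general complex.
The standard substitute is the method of spread approximations~\cite{KZ24}.
It finds disjoint sets by means of the spread lemma~\cite{ALWZ21,FKNP21}, and that lemma has an unavoidable factor of $\log k$.
We show that inside a complex this factor can be avoided, by comparing the family with the complex in the link of one vertex at a time.

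\paragraph{A matching version of Chv\'atal's theorem}
Chv\'atal~\cite{Chv74} conjectured that a star is a largest intersecting subfamily of any simplicial complex, when faces of all sizes are counted.
This was recently proved by Chang, Liu and Liu~\cite{CLL26}; see also~\cite{EFF26}.
We show that for $s\ge2$ the analogous statement fails by an unbounded factor.
It becomes true once adding a vertex to a face divides its weight by at least a large constant times $s$, and the order $s$ is necessary.

\medskip
We need some definitions in order to state the results.
Throughout, $V$ is a finite set of vertices and faces are indexed by their number of vertices.
We write $\sigma+v$ for $\sigma\cup\{v\}$ and $\sigma-v$ for $\sigma\setminus\{v\}$.

\begin{definition}[Simplicial complex]
A \emph{simplicial complex} is a family of subsets of $V$, called \emph{faces}, that contains every subset of each of its members.
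\end{definition}

Only the faces with $k$ vertices are counted, and it costs nothing to give them weights.

\begin{definition}[Weighted complex]
Let $k\ge1$.
A \emph{weighted $k$-complex} $X$ is given by a nonzero function $w:\binom Vk\to[0,\infty)$.
Its \emph{top faces} are the $k$-sets of positive weight, and $X(k)$ denotes the set of top faces.
For $\cF\subseteq X(k)$ and $\sigma\subseteq V$ put
\[
w(\cF)=\sum_{\tau\in\cF}w(\tau),\qquad
d_{\cF}(\sigma)=\sum_{\tau\in\cF,\ \tau\supseteq\sigma}w(\tau),\qquad
d(\sigma)=d_{X(k)}(\sigma).
\]
We call $d(\sigma)$ the \emph{degree} of $\sigma$ and write $w(X)=d(\emptyset)$.
\end{definition}

Our only assumption on the complex is the following local one.
In particular, the complex need not be symmetric, expanding or connected.

\begin{definition}[Codegree]
Let $m\ge1$.
A weighted $k$-complex has \emph{codegree at least $m$} if $w(\tau)\le d(\tau-v)/m$ for every $k$-set $\tau$ and every $v\in\tau$.
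\end{definition}

If all top faces have weight $1$, this says that a $(k-1)$-set that lies in some top face lies in at least $m$ of them.
In other words, it bounds the minimum positive codegree in the sense of~\cite{BLP21}.
We will pass to smaller complexes in two ways.

\begin{definition}[Link and deletion]
If $k\ge2$ and $d(v)>0$, the \emph{link} $X_v$ is the weighted $(k-1)$-complex with top faces $\tau-v$ for $v\in\tau\in X(k)$, where $\tau-v$ has weight $w(\tau)$.
For $Z\subseteq V$, the \emph{deletion} $X-Z$ keeps the top faces disjoint from $Z$, with their weights.
Both are regarded as complexes on $V$.
\end{definition}

Finally, we name the two quantities that we compare.

\begin{definition}[Matching number and stars]
The \emph{matching number} $\nu(\cF)$ of a family of nonempty sets is the largest number of pairwise disjoint members of $\cF$.
For $Y\subseteq V$, let $\St(Y)$ be the set of top faces that meet $Y$, and put
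\[
\cov_s(X)=\max_{|Y|\le s}w(\St(Y)).
\]
\end{definition}

Since $\nu(\St(Y))\le|Y|$, there is always a family of weight $\cov_s(X)$ and matching number at most $s$.

\subsection{Main Results}\label{subsec:main-results}
For the complete complex, the linear range is the following theorem.

\begin{theorem}[Frankl~\cite{Fra13}]\label{thm:frankl}
If $n\ge(2s+1)k-s$ and $\cF\subseteq\binom{[n]}k$ satisfies $\nu(\cF)\le s$, then $|\cF|\le\binom nk-\binom{n-s}k$.
\end{theorem}

We prove that a linear range holds in every weighted complex.

\begin{theorem}[Matching theorem]\label{thm:main}
Let $s,k\ge1$ and let $X$ be a weighted $k$-complex of codegree at least $2^{45}sk$.
For every $\cF\subseteq X(k)$ with $\nu(\cF)\le s$ there is a set $Y$ of at most $s$ vertices such that
\[
w\bigl(\cF\setminus\St(Y)\bigr)\le\cov_s(X)-w(\cF).
\]
In particular $w(\cF)\le\cov_s(X)$, and equality implies $\cF=\St(Y)$.
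\end{theorem}

If every maximal face of a simplicial complex has at least $n$ vertices, then every face with $k-1$ vertices lies in at least $n-k+1$ faces with $k$ vertices.
Taking all weights equal to $1$ gives the following.

\begin{corollary}\label{cor:hereditary}
Suppose that every maximal face of a simplicial complex has at least $2^{46}sk$ vertices.
Then every largest family of $k$-vertex faces with no $s+1$ pairwise disjoint members consists of all the $k$-vertex faces that meet some set of at most $s$ vertices.
\end{corollary}

For example, this applies to the independent $k$-sets of any matroid of rank at least $2^{46}sk$, and of any graph whose maximal independent sets are that large.
The weights in Theorem~\ref{thm:main} also let us treat faces of all sizes together.

\begin{theorem}[Matching version of Chv\'atal's theorem]\label{thm:nonuniform}
Let $s\ge1$, and let $f:2^V\to[0,\infty)$ satisfy $f(\sigma+v)\le f(\sigma)/(2^{46}s)$ whenever $v\notin\sigma$.
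Then every family $\cF$ of nonempty subsets of $V$ with $\nu(\cF)\le s$ satisfies
\[
\sum_{\sigma\in\cF}f(\sigma)\le\max_{|Y|\le s}\ \sum_{\sigma\cap Y\ne\emptyset}f(\sigma).
\]
\end{theorem}

\paragraph{What is settled and what is not}
Both theorems are sharp up to their constants.
Theorem~\ref{thm:main} is false at codegree $sk$ whenever $k\ge2$.
For $s\ge2$, Theorem~\ref{thm:nonuniform} fails by an unbounded factor if $2^{46}s$ is replaced by any number in $[1,s)$.
The examples are in Subsection~\ref{subsec:examples}.
We do not find the best constants, and we have not tried to optimize ours.
In particular, we prove neither the Erd\H{o}s matching conjecture nor the Holroyd--Talbot conjecture at its exact threshold, and on the complete complex Theorem~\ref{thm:frankl} has a far better constant.
Our contribution concerns general $s$ in a general complex.
We have not seen this common generalization stated in print, and we know of no earlier result that reaches the order $sk$ for it.

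\paragraph{Comparison with earlier methods}
Codegree $m$ guarantees that adding a vertex to a face divides its degree by at least $m/k$.
To extract $s+1$ disjoint sets from this information, the spread lemma requires $m/k$ to be of order $s\log k$.
We keep one ingredient of its proofs, namely the fragments of Frankston, Kahn, Narayanan and Park~\cite{FKNP21}, in the minimum form used by Park and Pham~\cite{PP24}.
Those proofs shrink a fragment by a constant factor in each of about $\log k$ rounds.
We bound its size in a single round, in terms of the density of the family in a link rather than in terms of $k$.
Our passage from an approximate result to an exact one follows the pattern of the junta method~\cite{KL21,KLLM21}: each set outside the stars forces many sets inside them to be missing.

\medskip
The main step is a bound that does not involve $k$.
The vertices of a maximal matching meet every member of $\cF$, so trivially $w(\cF)\le sk\max_vd_{\cF}(v)$.
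The following theorem removes the factor $k$, at the price of involving the degrees of the complex.

\begin{theorem}[Bootstrapping theorem, special case of Theorem~\ref{thm:bootstrapping}]\label{thm:bootstrapping-intro}
Let $k\ge2$, let $X$ be a weighted $k$-complex of codegree at least $2^{18}sk$, and let $\cF\subseteq X(k)$ satisfy $\nu(\cF)\le s$.
Then
\[
w(\cF)\le2^{12}s\sqrt{\max_vd_{\cF}(v)\cdot\max_vd(v)}.
\]
\end{theorem}

\subsection{Proof Layout}\label{subsec:layout}
Let $V_p$ denote a random subset of $V$ that contains each vertex independently with probability $p$.
We construct disjoint faces by coloring the vertices at random and finding each face in its own color class, possibly with the help of a few reserved vertices.

\paragraph{The up walk}
A random top face can be grown from the empty set one vertex at a time.
The codegree condition concerns only the last step of this walk, but it implies that no step chooses any particular vertex with probability above $1/m$ (Section~\ref{sec:up}).
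As a result the walk can be run inside $V_p$ once $p$ is a large multiple of $k/m$.
This is enough to handle families of constant density in their links (Section~\ref{sec:random}).

\paragraph{The estimate in a link}
A sparse family may have no member inside $V_p$.
We then ask how many vertices must be borrowed from a given member $\tau$ in order to complete some member.
Fix the union $Z=\tau\cup V_p$.
The members $\tau$ from which at least $\ell$ vertices have to be borrowed share at least $\ell$ vertices with each other.
Such a family has exponentially small product measure, and Harris's inequality carries this bound over to the complex (Section~\ref{sec:fragments}).

\paragraph{Bootstrapping}
Cover $\cF$ greedily by stars, and suppose that the $t$-th star still has density at least a large multiple of $(s/t)^2$.
By the estimate in the links, most members of the nearby stars need to lend only $O(\log(t/s))$ vertices.
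By the greedy choice, no vertex lies in more than an $O(1/t)$ fraction of these members.
So there are many disjoint sets of borrowed vertices, and some of them fall among the reserved vertices.
This gives $s+1$ disjoint members.
Hence the weights of the greedy stars decay quadratically, and summing them proves the bootstrapping theorem (Section~\ref{sec:bootstrapping}).

\paragraph{The exact bound}
At most $s$ vertices have links in which $\cF$ is dense.
If there are fewer than $s$, the rest of $\cF$ weighs less than the stars that we are still free to add.
If there are exactly $s$, the rest of $\cF$ weighs less than what is missing from their stars, possibly after exchanging one star for a better one (Section~\ref{sec:matching}).

\section{The Up Step and the Codegree}\label{sec:up}
If $|\sigma|=k-j$, then every top face containing $\sigma$ has $j$ further vertices, and therefore
\begin{equation}\label{eq:sum}
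\sum_{v\notin\sigma}d(\sigma+v)=j\,d(\sigma).
\end{equation}
This identity defines a random step.

\begin{definition}[Up step]
Let $|\sigma|=k-j$ with $j\ge1$ and $d(\sigma)>0$.
The \emph{up step} moves from $\sigma$ to $\sigma+v$, for $v\notin\sigma$, with probability
\[
P(\sigma,v)=\frac{d(\sigma+v)}{j\,d(\sigma)}.
\]
\end{definition}

The codegree condition says that $P(\sigma,v)\le1/m$ when $j=1$.
We first show that this bound descends to all smaller faces.

\begin{lemma}\label{lem:descent}
Let $X$ be a weighted $k$-complex of codegree at least $m$.
If $|\sigma|=k-j$ with $1\le j\le k$, and $v\notin\sigma$, then
\[
d(\sigma+v)\le\frac{j}{m+j-1}\,d(\sigma)\le\frac jm\,d(\sigma).
\]
\end{lemma}
\begin{proof}
The case $j=1$ is the definition.
For $j\ge2$, induction gives $d(\sigma+u+v)\le\frac{j-1}{m+j-2}d(\sigma+u)$ for each $u\notin\sigma+v$.
Summing over $u$ and using~\eqref{eq:sum} on both sides,
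\[
(j-1)\,d(\sigma+v)\le\frac{j-1}{m+j-2}\bigl(j\,d(\sigma)-d(\sigma+v)\bigr).
\]
This rearranges to the claim.
\end{proof}

Next we check that the condition survives in links and deletions.

\begin{lemma}\label{lem:minors}
Let $X$ be a weighted $k$-complex of codegree at least $m$, and let $Z\subseteq V$ satisfy $|Z|\le m-2k$.
\begin{enumerate}
\item Every link $X_v$ has codegree at least $m$.
\item The deletion $X-Z$ has codegree at least $m-|Z|$.
\item We have $w(X-Z)\ge(1-|Z|k/m)\,w(X)$ and $w(X-Z)\ge2^{-|Z|}w(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities required of $X_v$ are among those assumed for $X$.

For the second item, let $\tau$ be a top face disjoint from $Z$ and let $v\in\tau$.
The deletion removes at most $|Z|$ top faces containing $\tau-v$, each of weight at most $d(\tau-v)/m$.
The remaining degree of $\tau-v$ is at least $(1-|Z|/m)\,d(\tau-v)\ge(m-|Z|)\,w(\tau)$.

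By Lemma~\ref{lem:descent} every vertex has degree at most $(k/m)\,w(X)$, which gives the first bound in the third item.
For the other bound, delete the vertices of $Z$ one at a time.
The codegree stays at least $2k$, so each deletion removes at most half of the current weight.
\end{proof}

To apply a correlation inequality later, we need a decreasing function on all subsets of $V$ that agrees with $w$ on $k$-sets.

\begin{definition}[Envelope]
The \emph{envelope} of $w$ is $\widehat w(\sigma)=\max\{w(\tau):\sigma\subseteq\tau\in X(k)\}$, where the maximum of the empty set is $0$.
\end{definition}

With a suitable normalization, the smaller sets add little to the total weight.

\begin{lemma}\label{lem:envelope}
If $X$ is a weighted $k$-complex of codegree at least $m$ and $\varepsilon\ge2k/m$, then
\[
\sum_{\sigma\subseteq V}\varepsilon^{|\sigma|-k}\,\widehat w(\sigma)\le2w(X).
\]
\end{lemma}
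\begin{proof}
Let $|\sigma|=k-j$.
Applying Lemma~\ref{lem:descent} along a chain from $\sigma$ to a top face gives $\widehat w(\sigma)\le j!\,m^{-j}d(\sigma)$.
The degrees of all the $(k-j)$-sets add up to $\binom kjw(X)$.
So the sum in the lemma is at most
\[
\sum_{j=0}^k\varepsilon^{-j}\,j!\,m^{-j}\binom kjw(X)\le\sum_{j\ge0}\Bigl(\frac{k}{\varepsilon m}\Bigr)^jw(X)\le2w(X).\qedhere
\]
\end{proof}

\section{The Up Walk Inside a Random Set}\label{sec:random}
In this section we find members of dense families inside random sets.
We say that $\cF\subseteq X(k)$ \emph{misses at most a $\beta$ fraction of $X$} if $w(\cF)\ge(1-\beta)\,w(X)$, where $0\le\beta\le1$.

\begin{lemma}\label{lem:walk}
Let $X$ be a weighted $k$-complex of codegree at least $m$, and let $\cF$ miss at most a $\beta$ fraction of $X$.
Let $0<p<1$ and let $N$ be a Poisson variable of mean $mp$.
Then, with the convention $0^0=1$,
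\[
\Pr[V_p\text{ contains no member of }\cF]\le\E\bigl[\beta^{\lfloor N/k\rfloor}\bigr].
\]
\end{lemma}
\begin{proof}
Give the vertices independent Poisson clocks of rate $1$, and maintain a set $\sigma$ that starts out empty.
When the clock of a vertex $v\notin\sigma$ rings, add $v$ to $\sigma$ with probability $mP(\sigma,v)$.
This number is at most $1$ by Lemma~\ref{lem:descent}.
Whenever $\sigma$ reaches size $k$, record it and reset it to the empty set.

From any state, $v$ is added at rate $mP(\sigma,v)$, and these rates sum to $m$.
So the times of the additions form a Poisson process of rate $m$ that is independent of the sequence of added vertices, and that sequence follows the up step.
The probability of building a top face $\tau$ in a given order telescopes to $w(\tau)/(k!\,w(X))$.
Hence the recorded faces are independent, and each equals $\tau$ with probability $w(\tau)/w(X)$.

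By time $p$ we have recorded $\lfloor N/k\rfloor$ faces, so the probability that none of them is in $\cF$ is at most $\E[\beta^{\lfloor N/k\rfloor}]$.
They all lie inside the set of vertices whose clocks have rung.
That set is distributed as $V_{1-e^{-p}}$, and $1-e^{-p}\le p$.
\end{proof}

We will use the lemma in two forms.

\begin{corollary}\label{cor:walk}
Let $X$ be a weighted $k'$-complex of codegree at least $m$, where $k'\le k$, and let $\cF$ miss at most a $\beta$ fraction of $X$.
\begin{enumerate}
\item If $L$ is a positive integer and $mp\ge2Lk$, then $V_p$ contains no member of $\cF$ with probability at most $\beta^L+e^{-Lk/4}$.
\item If $mp\ge8k$, then $V_p$ contains a member of $\cF$ with probability at least $(1-\beta)/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The Chernoff bound gives $\Pr[N\le mp/2]\le e^{-mp/8}$.
In the first case $N\ge Lk$ except with probability $e^{-Lk/4}$.
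In the second case $N\ge k$ with probability at least $1-e^{-1}\ge1/2$.
Now apply Lemma~\ref{lem:walk}.
\end{proof}

The classes of a random coloring are not independent, but their dependence works in our favor.
The next lemma is a standard case of negative association~\cite{DR98}, and we include its proof.

\begin{lemma}\label{lem:negative}
Give each vertex, independently, at most one of $r$ colors, each color with probability $p$.
Let $W_1,\dots,W_r$ be the color classes.
If $\cD\subseteq2^V$ is closed under taking subsets, then
\[
\Pr[W_1,\dots,W_r\in\cD]\le\Pr[V_p\in\cD]^r.
\]
\end{lemma}
\begin{proof}
For one vertex $v$ at a time, change the experiment so that $v$ joins each class independently with probability $p$.
Condition on the choices of all the other vertices.
Each event $W_c\in\cD$ is then certain, impossible, or equivalent to $v\notin W_c$.
If none is impossible and $i$ are of the last kind, the change replaces the probability $1-ip$ by $(1-p)^i$, which is at least as large.
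After all the changes the classes are independent copies of $V_p$.
\end{proof}

We can now choose disjoint members from several dense families.

\begin{lemma}\label{lem:rainbow}
Let $s,k,L$ be positive integers and let $t\le s+1$.
For $1\le i\le t$, let $X_i$ be a weighted $k_i$-complex on $V$ with $k_i\le k$ and codegree at least $16Lsk$, and let $\cF_i$ miss at most a $\beta$ fraction of $X_i$.
Suppose that
\[
q=\beta^L+e^{-Lk/4}\le\frac1{20}.
\]
Then with probability at least $1-q^2$ the set $V_{1/2}$ contains pairwise disjoint sets $\sigma_1\in\cF_1,\dots,\sigma_t\in\cF_t$.
\end{lemma}
\begin{proof}
Use $4s$ colors, each with probability $p=1/(8s)$, so that the colored vertices form a copy of $V_{1/2}$.
By Corollary~\ref{cor:walk}, a given class contains no member of $\cF_i$ with probability at most $q$.
By Lemma~\ref{lem:negative}, the probability that this happens for at least $3s$ classes is at most
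\[
\binom{4s}{s}q^{3s}\le\Bigl(\frac{256}{27}\Bigr)^sq^{3s}\le(10q^3)^s.
\]
The sum of these bounds over $i$ is at most $(s+1)(10q^3)^s\le(20q^3)^s\le q^2$.
Outside these events each $\cF_i$ has members in at least $s+1$ classes, so we can greedily assign distinct classes to the families.
\end{proof}

\section{Fragments of Sparse Families}\label{sec:fragments}
Lemma~\ref{lem:walk} says little when $\cF$ has small density.
In that case we measure how far a random set is from containing a member of $\cF$.
The following notion comes from~\cite{FKNP21,PP24}.

\begin{definition}[Fragment]
Let $\tau\in\cF$ and $W\subseteq V$.
A \emph{fragment} of $\tau$ with respect to $\cF$ and $W$ is a set $\tau'\setminus W$, where $\tau'\in\cF$ and $\tau'\subseteq\tau\cup W$.
\end{definition}

Every fragment of $\tau$ is a subset of $\tau$.
We will show that almost all members have a small fragment, using a bound on families with large intersections.
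For a finite set $Z$ and $0<\theta\le1$, let $\pi_\theta$ be the product measure on $2^Z$ given by $\pi_\theta(\sigma)=\theta^{|\sigma|}/(1+\theta)^{|Z|}$.
The bound below is usually derived from Frankl's random walk method~\cite{Fra78}; we give a direct proof.

\begin{lemma}\label{lem:intersecting}
Let $\ell\ge0$ be an integer.
If $\cA,\cB\subseteq2^Z$ satisfy $|\sigma\cap\sigma'|\ge\ell$ for all $\sigma\in\cA$ and $\sigma'\in\cB$, then $\pi_\theta(\cA)\pi_\theta(\cB)\le\theta^{2\ell}$.
\end{lemma}
\begin{proof}
The case $\ell=0$ is trivial, so let $\ell\ge1$ and use induction on $|Z|$.
If $Z=\emptyset$, one of the families is empty.
Otherwise fix $v\in Z$.
Let $a_0$ and $a_1$ be the measures, in $2^{Z-v}$, of $\{\sigma\in\cA:v\notin\sigma\}$ and $\{\sigma-v:v\in\sigma\in\cA\}$.
Define $b_0,b_1$ from $\cB$ in the same way.
Then
\[
(1+\theta)^2\,\pi_\theta(\cA)\pi_\theta(\cB)=a_0b_0+\theta(a_0b_1+a_1b_0)+\theta^2a_1b_1.
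\]
By induction, each of $a_0b_0$, $a_0b_1$ and $a_1b_0$ is at most $\theta^{2\ell}$, and $a_1b_1=x\theta^{2\ell}$ with $x\le\theta^{-2}$.
If $x\le1$ we are done.
If $x>1$, then $a_0b_0=(a_0b_1)(a_1b_0)/(a_1b_1)\le\theta^{2\ell}/x$, so the right hand side is at most $\theta^{2\ell}(1/x+2\theta+\theta^2x)$.
The expression in parentheses is convex in $x$, and it equals $(1+\theta)^2$ at both $x=1$ and $x=\theta^{-2}$.
\end{proof}

We also need Harris's inequality~\cite{Har60}: under a product measure on $2^Z$, an increasing function $g$ and a decreasing function $h$ satisfy $\E[gh]\le\E[g]\,\E[h]$.
The important feature of the next estimate is that its right hand side has no factor that grows with $k$.

\begin{lemma}[Fragment lemma]\label{lem:fragment}
Let $X$ be a weighted $k$-complex of codegree at least $m$, let $\cF\subseteq X(k)$ and let $\ell\ge1$ be an integer.
Let $0<p<1$ and $2k/(mp)\le\theta\le1$.
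Denote by $\cB(W)$ the set of members of $\cF$ all of whose fragments with respect to $\cF$ and $W$ have at least $\ell$ vertices.
Then
\[
\E\bigl[w(\cB(V_p))\bigr]\le2\theta^\ell\,w(X).
\]
\end{lemma}
\begin{proof}
For $Z\subseteq V$ define
\[
\cH_Z=\bigl\{\tau\in\cF:\ \tau\subseteq Z\text{, and }|\tau\cap\tau'|\ge\ell\text{ for every }\tau'\in\cF\text{ with }\tau'\subseteq Z\bigr\}.
\]
If $\tau'\subseteq\tau\cup W$, then $\tau'\setminus W\subseteq\tau\cap\tau'$.
Hence $\tau\in\cB(W)$ implies $\tau\in\cH_{\tau\cup W}$.
For a $k$-set $\tau\subseteq Z$ we have $\Pr[\tau\cup V_p=Z]=p^{-k}\Pr[V_p=Z]$.
With $\varepsilon=\theta p$, this gives
\begin{equation}\label{eq:union}
\E\bigl[w(\cB(V_p))\bigr]\le\varepsilon^{-k}\sum_{Z\subseteq V}\Pr[V_p=Z]\sum_{\tau\in\cH_Z}\theta^k\,w(\tau).
\end{equation}

Fix $Z$, and let $\cA_Z$ be the family of subsets of $Z$ that contain a member of $\cH_Z$.
Any two members of $\cA_Z$, equal or not, share at least $\ell$ vertices.
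So $\pi_\theta(\cA_Z)\le\theta^\ell$ by Lemma~\ref{lem:intersecting}.
The indicator of $\cA_Z$ is increasing and the envelope $\widehat w$ is decreasing.
By Harris's inequality,
\[
\sum_{\tau\in\cH_Z}\theta^k\,w(\tau)
\le\sum_{\sigma\in\cA_Z}\theta^{|\sigma|}\,\widehat w(\sigma)
\le\theta^\ell\sum_{\sigma\subseteq Z}\theta^{|\sigma|}\,\widehat w(\sigma).
\]
Substitute this into~\eqref{eq:union} and use $\Pr[\sigma\subseteq V_p]=p^{|\sigma|}$:
\[
\E\bigl[w(\cB(V_p))\bigr]\le\theta^\ell\sum_{\sigma\subseteq V}\varepsilon^{|\sigma|-k}\,\widehat w(\sigma).
\]
Since $\varepsilon\ge2k/m$, Lemma~\ref{lem:envelope} completes the proof.
\end{proof}

\section{Bootstrapping from the Links}\label{sec:bootstrapping}
The error in Lemma~\ref{lem:fragment} is measured against the total weight of the complex, which may be arbitrarily large compared with $w(\cF)$.
We therefore apply the lemma only in links of vertices, where the total weight is a degree.
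For $R\subseteq V$, write $\cF[R]$ for the members of $\cF$ that are contained in $R$.
Our application needs a hypothesis weaker than a bound on $\nu(\cF)$, so we state the theorem as follows.

\begin{theorem}[Bootstrapping theorem]\label{thm:bootstrapping}
Let $k\ge2$ and $u\ge1$ be integers, and let $X$ be a weighted $k$-complex of codegree at least $2^{18}uk$.
Let $\cF\subseteq X(k)$ satisfy
\[
\Pr\bigl[\nu(\cF[V_{1/2}])>u\bigr]<\frac12.
\]
If $d_{\cF}(v)\le\delta$ and $d(v)\le\Delta$ for every vertex $v$, then $w(\cF)\le2^{12}u\sqrt{\delta\Delta}$.
\end{theorem}
\begin{proof}
We may assume that $\cF\ne\emptyset$.
Partition $\cF$ greedily into $\cF_1,\cF_2,\dots$ as follows.
At step $j$, choose a vertex $v_j$ of maximum degree in the family of members that have not yet been used, and let $\cF_j$ consist of those members that contain $v_j$.
Put $\delta_j=w(\cF_j)$.
The sequence $\delta_j$ is nonincreasing, eventually zero, and bounded by both $\delta$ and $\Delta$.
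We claim that
\begin{equation}\label{eq:decay}
\delta_j\le\Bigl(\frac{2^{11}u}{j}\Bigr)^2\Delta\qquad\text{for every }j\ge1.
\end{equation}
The theorem follows from the claim, because
\[
w(\cF)=\sum_{j\ge1}\delta_j\le\int_0^\infty\min\Bigl\{\delta,\frac{2^{22}u^2\Delta}{x^2}\Bigr\}\,dx=2^{12}u\sqrt{\delta\Delta}.
\]

\smallskip\noindent\emph{Choosing a scale.}
Suppose that~\eqref{eq:decay} fails, and let $t$ maximize $t^2\delta_t$.
Then $t^2\delta_t>(2^{11}u)^2\Delta$, and so $t>2^{11}u$.
Let $\ell\ge1$ be the integer with $16^{\ell-1}<t/(2^{11}u)\le16^\ell$.
Then
\begin{equation}\label{eq:scale}
t>2^7\cdot16^\ell u\qquad\text{and}\qquad\Delta<256^\ell\,\delta_t.
\end{equation}
Let $J=\{j:\lceil t/2\rceil\le j\le t\}$ and $\cH=\bigcup_{j\in J}\cF_j$.
The greedy rule gives $d_{\cH}(v)\le\delta_{\lceil t/2\rceil}$ for every $v$, and the choice of $t$ gives $\delta_{\lceil t/2\rceil}\le4\delta_t$.
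Since $|J|\ge t/2$,
\begin{equation}\label{eq:regular}
w(\cH)\ge\frac{t\delta_t}{2}\qquad\text{and}\qquad d_{\cH}(v)\le4\delta_t\quad\text{for every }v.
\end{equation}

\smallskip\noindent\emph{The coloring.}
Give each vertex, independently, the color $0$ with probability $1/4$, each of the colors $1,\dots,2u$ with probability $p=1/(8u)$, and no color otherwise.
Let $W_0,\dots,W_{2u}$ be the classes.
Their union is distributed as $V_{1/2}$.
Call a color $c\ge1$ \emph{rich} if for every set $Q$ of at most $u\ell$ vertices there is $\tau'\in\cF$ with
\[
|\tau'\setminus W_c|\le\ell\qquad\text{and}\qquad\tau'\setminus W_c\subseteq W_0\setminus Q.
\]
If $u+1$ colors are rich, we can choose a member for each of them in turn, letting $Q$ be the set of vertices of $W_0$ used so far.
These $u+1$ members are pairwise disjoint and consist of colored vertices.

We will show that each color $c\ge1$ is rich with probability at least $3/4$.
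The expected number of colors among $1,\dots,2u$ that are not rich is then at most $u/2$.
By Markov's inequality, at least $u+1$ colors are rich with probability at least $1/2$.
This contradicts the hypothesis and proves~\eqref{eq:decay}.

\smallskip\noindent\emph{Small fragments in the links.}
Fix $c\ge1$.
For $j\in J$, call $\tau\in\cF_j$ \emph{close} if it has a fragment of size at most $\ell$ with respect to $\cF_j$ and $W_c$.
Apply Lemma~\ref{lem:fragment} in the link $X_{v_j}$ to the family $\{\tau-v_j:\tau\in\cF_j\}$, with $\theta=2^{-14}$.
This is allowed because the link has codegree at least $2^{18}uk$ and $2k/(2^{18}uk\cdot p)=2^{-14}$.
If $\tau-v_j$ has a fragment with at most $\ell-1$ vertices, then $\tau$ is close, since putting $v_j$ back adds at most one vertex.
The link has total weight $d(v_j)\le\Delta$.
By~\eqref{eq:scale}, the expected weight of the members of $\cH$ that are not close is at most
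\[
t\cdot2\theta^\ell\Delta\le2t\delta_t\,(256\,\theta)^\ell\le\frac{t\delta_t}{32}.
\]
By Markov's inequality and~\eqref{eq:regular}, with probability at least $7/8$ the close members have total weight at least $t\delta_t/4$.
Condition on a value of $W_c$ for which this holds.

\smallskip\noindent\emph{Many disjoint fragments.}
For each close $\tau$, choose a fragment $T(\tau)\subseteq\tau\setminus W_c$ of size at most $\ell$.
If one of them is empty, then $W_c$ contains a member of $\cF$ and $c$ is rich.
Otherwise, take a maximal pairwise disjoint collection of the sets $T(\tau)$.
Its union meets every $T(\tau)$, and therefore meets every close member.
By~\eqref{eq:regular} the union has at least $(t\delta_t/4)/(4\delta_t)=t/16$ vertices.
So the collection has at least $t/(16\ell)$ sets.

Given $W_c$, each vertex outside $W_c$ belongs to $W_0$ independently with probability at least $1/4$.
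Let $M$ be the number of sets of the collection that lie inside $W_0$.
It is a sum of independent indicators.
By~\eqref{eq:scale} and the inequality $4^\ell\ge4\ell^2$,
\[
\E[M]\ge\frac{t}{16\ell}\,4^{-\ell}\ge\frac{8\cdot4^\ell u}{\ell}\ge32u\ell.
\]
Chebyshev's inequality gives $\Pr[M\le\E[M]/2]\le4/\E[M]\le1/8$.
If $M>u\ell$, then any set $Q$ of at most $u\ell$ vertices misses one of these fragments, so $c$ is rich.
Altogether, $c$ fails to be rich with probability at most $1/8+1/8$, as required.
\end{proof}

A family with $\nu(\cF)\le s$ satisfies the hypothesis with $u=s$, which proves Theorem~\ref{thm:bootstrapping-intro}.

\section{Families with Bounded Matching Number}\label{sec:matching}
We now prove Theorem~\ref{thm:main}.
If $k=1$, then $\cF$ consists of at most $s$ singletons and we take $Y$ to be their union.
So let $k\ge2$.
Until the end of that proof, fix
\[
\alpha=2^{-30},\qquad L=2^{40},\qquad m=32Lsk=2^{45}sk,
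\]
a weighted $k$-complex $X$ of codegree at least $m$, and a family $\cF\subseteq X(k)$ with $\nu(\cF)\le s$.
Every complex in the proof is obtained from $X$, or from one of its links, by deleting at most $s+k$ vertices.
By Lemma~\ref{lem:minors}, all of them have codegree at least $m/2=16Lsk$.

\subsection{Heavy Vertices}\label{subsec:heavy}
We begin by locating the centers of the stars.

\begin{definition}[Heavy vertex]
A vertex $v$ is \emph{heavy} if $d_{\cF}(v)>\alpha\,d(v)$.
\end{definition}

Let $Y$ be a set of at most $s+1$ heavy vertices.
For $v\in Y$ put
\[
X^v=X_v-(Y-v),\qquad\cF^v=\{\tau-v:\tau\in\cF,\ \tau\cap Y=\{v\}\}.
\]
Let $a_v$ be the total weight of $X^v$.
This is the weight of the top faces of $X$ that meet $Y$ exactly in $v$.
Define $\beta_v$ by letting $(1-\beta_v)a_v$ be the weight of $\cF^v$ in $X^v$, and put
\[
\beta=\max_{v\in Y}\beta_v,\qquad q=\beta^L+e^{-Lk/4},
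\]
with $\beta=0$ if $Y$ is empty.

\begin{lemma}\label{lem:heavy}
We have
\begin{equation}\label{eq:q}
q\le2^{-16}\bigl(\beta+2^{-k-1}\bigr)\le2^{-15}.
\end{equation}
Moreover, with probability at least $1-q^2$ the set $V_{1/2}$ contains pairwise disjoint sets $\sigma_v\in\cF^v$, one for each $v\in Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:minors}, deleting $Y-v$ from $X_v$ removes weight at most $(sk/m)\,d(v)\le(\alpha/2)\,d(v)$.
Since $v$ is heavy, $\cF^v$ has weight at least $(\alpha/2)\,d(v)\ge(\alpha/2)\,a_v$.
Thus $\beta\le1-2^{-31}$, and $\beta^{L-1}\le e^{-500}\le2^{-16}$.
We also have $e^{-Lk/4}\le2^{-k-17}$.
This proves~\eqref{eq:q}, and Lemma~\ref{lem:rainbow} gives the second assertion.
\end{proof}

The sets $\sigma_v$ avoid $Y$, so the sets $\sigma_v+v$ are pairwise disjoint members of $\cF$.
This has two consequences.

\begin{corollary}\label{cor:heavy}
There are at most $s$ heavy vertices.
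If $Y$ is the set of all of them and $\cF_0=\cF\setminus\St(Y)$, then
\[
\Pr\bigl[\nu(\cF_0[V_{1/2}])>s-|Y|\bigr]\le q^2.
\]
\end{corollary}
\begin{proof}
Applied to $s+1$ heavy vertices, Lemma~\ref{lem:heavy} would give $s+1$ pairwise disjoint members of $\cF$.
For the second assertion let $R=V_{1/2}$, so that $V\setminus R$ has the same distribution as $R$.
With probability at least $1-q^2$ we can find the sets $\sigma_v$ inside $V\setminus R$.
The $|Y|$ members $\sigma_v+v$ are then disjoint from every member of $\cF_0[R]$, and so $\nu(\cF_0[R])\le s-|Y|$.
\end{proof}

\subsection{Proving the Matching Theorem}\label{subsec:proof}
It remains to bound the part of $\cF$ that avoids the heavy vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ and $\cF_0$ be as in Corollary~\ref{cor:heavy}.
We have to show that
\begin{equation}\label{eq:goal}
w(\cF)+w(\cF_0)\le\cov_s(X).
\end{equation}
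If $\cF_0=\emptyset$, then $\cF\subseteq\St(Y)$ and~\eqref{eq:goal} holds.
So assume that $\cF_0\ne\emptyset$.
Let $X'=X-Y$ and write $d'$ for degrees in $X'$.
For $v\notin Y$, Lemma~\ref{lem:minors} applied in the link of $v$ gives $d'(v)\ge d(v)/2$.
Such a vertex is not heavy, and hence
\begin{equation}\label{eq:light}
d_{\cF_0}(v)\le2\alpha\,d'(v).
\end{equation}

\smallskip\noindent\emph{Case 1: $|Y|<s$.}
Let $u=s-|Y|$.
Let $U$ consist of $u$ vertices outside $Y$ with the largest values of $d'$; there are enough vertices because $|V|\ge m$.
Put $D=\sum_{v\in U}d'(v)$.
For $v\in U$, Lemma~\ref{lem:minors} applied in the link $X'_v$ shows that the top faces of $X'$ that meet $U$ exactly in $v$ have weight at least $d'(v)/2$.
Therefore
\begin{equation}\label{eq:extra}
\cov_s(X)\ge w(\St(Y\cup U))\ge w(\St(Y))+\frac D2.
\end{equation}

By~\eqref{eq:light}, the members of $\cF_0$ that meet $U$ have weight at most $2\alpha D$.
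The other members form a family in $X'-U$, and it satisfies the hypothesis of Theorem~\ref{thm:bootstrapping} by Corollary~\ref{cor:heavy}.
By the choice of $U$ and by~\eqref{eq:light}, we may take $\Delta=D/u$ and $\delta=2\alpha D/u$.
Hence
\[
w(\cF_0)\le2\alpha D+2^{12}\sqrt{2\alpha}\,D=\bigl(2^{-29}+2^{-5/2}\bigr)D\le\frac D4.
\]
Now $w(\cF)+w(\cF_0)\le w(\St(Y))+2w(\cF_0)$, and~\eqref{eq:goal} follows from~\eqref{eq:extra}.

\smallskip\noindent\emph{Case 2: $|Y|=s$.}
We first show that
\begin{equation}\label{eq:beta}
\beta>2^{-k-1}.
\end{equation}
Suppose not, and fix $\tau_0\in\cF_0$.
For $v\in Y$, the complex $X^v-\tau_0$ has weight at least $2^{-k}a_v$ by Lemma~\ref{lem:minors}.
So the members of $\cF^v$ that avoid $\tau_0$ miss at most a $2^k\beta\le1/2$ fraction of it.
Lemma~\ref{lem:rainbow}, applied with the fraction $1/2$, gives pairwise disjoint sets $\sigma_v\in\cF^v$ that avoid $\tau_0$.
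Together with $\tau_0$, the sets $\sigma_v+v$ are $s+1$ pairwise disjoint members of $\cF$.
This contradiction proves~\eqref{eq:beta}.
By~\eqref{eq:q} it follows that $q\le2^{-15}\beta$.

Next we bound the degrees of $\cF_0$.
Let $z$ be a vertex of maximum degree in $X'$ and put $\Delta=d'(z)$.
Let $v$ be any vertex with $d'(v)>0$.
By the second part of Corollary~\ref{cor:walk}, applied in $X'_v$, the set $V_{1/2}$ contains a member of $\{\tau-v:v\in\tau\in\cF_0\}$ with probability at least $d_{\cF_0}(v)/(2d'(v))$.
Independently, it contains $v$ with probability $1/2$.
Combining this with Corollary~\ref{cor:heavy},
\[
\frac{d_{\cF_0}(v)}{4\,d'(v)}\le\Pr\bigl[\cF_0[V_{1/2}]\ne\emptyset\bigr]\le q^2.
\]
So Theorem~\ref{thm:bootstrapping} applies to $\cF_0$ in $X'$ with $u=1$ and $\delta=4q^2\Delta$.
It gives
\[
w(\cF_0)\le2^{13}q\,\Delta\le\frac{\beta\Delta}{4}.
\]

Finally, choose $y\in Y$ with $\beta_y=\beta$, and let $Y'=Y-y+z$.
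Replacing $y$ by $z$ loses at most the top faces that meet $Y$ exactly in $y$, and gains the top faces of $X'$ that contain $z$.
Thus $w(\St(Y'))\ge w(\St(Y))-a_y+\Delta$.
The family $\cF$ misses weight at least $\beta a_y$ of $\St(Y)$, and therefore
\begin{align*}
w(\cF)+w(\cF_0)
&\le w(\St(Y))-\beta a_y+2w(\cF_0)\\
&\le w(\St(Y))+\beta(\Delta-a_y)\\
&\le(1-\beta)\,w(\St(Y))+\beta\,w(\St(Y'))\le\cov_s(X).
\end{align*}
This proves~\eqref{eq:goal} in both cases.

If $w(\cF)=\cov_s(X)$, then~\eqref{eq:goal} gives $\cF\subseteq\St(Y)$.
Since $w(\St(Y))\le\cov_s(X)$ and top faces have positive weight, $\cF=\St(Y)$.
\end{proof}

\subsection{Faces of All Sizes}\label{subsec:nonuniform}
We deduce Theorem~\ref{thm:nonuniform} by padding every set to the same size with vertices of negligible degree.

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
We may assume that $n=|V|\ge1$ and that $f$ is not identically zero.
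Let $k=2n$, and let $Q$ be a set of $N$ new vertices, where $N\ge2^{45}sk+k$.
Define a weighted $k$-complex on $V\cup Q$ by
\[
w(\sigma\cup\xi)=f(\sigma)\Big/\binom{N}{|\xi|}\qquad\text{for }\sigma\subseteq V,\ \xi\subseteq Q,\ |\sigma|+|\xi|=k.
\]

To check the codegree, consider a $(k-1)$-set $\sigma\cup\xi$ and let $i=|\xi|$, so that $i+1\ge n$.
This set has $N-i\ge2^{45}sk$ extensions by a vertex of $Q$.
They all have the same weight, and their total weight is
\[
(N-i)f(\sigma)\Big/\binom N{i+1}=(i+1)f(\sigma)\Big/\binom Ni.
\]
An extension by $v\in V\setminus\sigma$ has weight $f(\sigma+v)/\binom Ni$.
This is at most the total above divided by $2^{46}s(i+1)\ge2^{45}sk$.
So the codegree is at least $2^{45}sk$.

The top faces $\sigma\cup\xi$ with $\sigma\in\cF$ have total weight $\sum_{\sigma\in\cF}f(\sigma)$.
They have matching number at most $s$, because the members of $\cF$ are nonempty.
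For $Y\subseteq V$ we have $w(\St(Y))=\sum_{\sigma\cap Y\ne\emptyset}f(\sigma)$, and every vertex of $Q$ has degree at most $(k/N)\sum_\sigma f(\sigma)$.
Theorem~\ref{thm:main} now gives
\[
\sum_{\sigma\in\cF}f(\sigma)\le\max_{Y\subseteq V,\ |Y|\le s}\ \sum_{\sigma\cap Y\ne\emptyset}f(\sigma)+\frac{sk}{N}\sum_{\sigma\subseteq V}f(\sigma).
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Examples Below the Threshold}\label{subsec:examples}
We end with two examples, which show that the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:nonuniform} have the right order.

\subsubsection{A Single Simplex}
The first example is the clique construction of Erd\H{o}s~\cite{Erd65}.
Let $k\ge2$, and give weight $1$ to every $k$-subset of a set of $(s+1)k-1$ vertices.
The codegree is $sk$, and the family of all top faces has matching number $s$.
Removing $s$ vertices leaves $k+s(k-1)-1\ge k$ vertices, so every union of $s$ stars misses a top face.
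Hence the conclusion of Theorem~\ref{thm:main} fails at codegree $sk$.

\subsubsection{Many Overlapping Simplices}
Chv\'atal's theorem says that for $s=1$ the weights need not decay at all.
For larger $s$, slowly decaying weights allow no bound in terms of $s$ and the heaviest star.
The case $\lambda=1$ of the following proposition is the unweighted one.

\begin{proposition}\label{prop:example}
Let $s\ge2$, $1/s<\lambda\le1$ and $K>0$.
There are a simplicial complex $\cD$ and a family $\cF\subseteq\cD$ of nonempty faces with $\nu(\cF)\le s$ such that
\[
\sum_{\sigma\in\cF}\lambda^{|\sigma|}>K\max_v\sum_{\sigma\in\cD,\ v\in\sigma}\lambda^{|\sigma|}.
\]
\end{proposition}
\begin{proof}
Fix an integer $n\ge s+2$ with $n>2(s+1)K$.
Take pairwise disjoint blocks $V_I$ of $N$ vertices each, one for every $(s+1)$-subset $I$ of $[n]$.
Let $\cD$ be the complex with maximal faces $B_i=\bigcup_{I\ni i}V_I$ for $i\in[n]$.
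These faces have a common size $b$.
Every vertex lies in $s+1$ of them, so every star has weight at most $(s+1)(1+\lambda)^b$.

Let $\cF_i$ consist of the subsets of $B_i$ that have more than $N/(s+1)$ vertices in every block of $B_i$, and let $\cF=\bigcup_i\cF_i$.
Any $s+1$ members of $\cF$ come from families $\cF_i$ whose indices lie in a common set $I$.
They cannot be pairwise disjoint inside $V_I$, so $\nu(\cF)\le s$.
For $i\ne j$ some block lies in $B_i$ and not in $B_j$, so the families $\cF_i$ are disjoint.

After division by $(1+\lambda)^b$, the weights $\lambda^{|\sigma|}$ on subsets of $B_i$ form the product measure with density $\lambda/(1+\lambda)>1/(s+1)$.
By the law of large numbers, each $\cF_i$ has weight at least $(1+\lambda)^b/2$ when $N$ is large.
The weight of $\cF$ is then at least $n/(2(s+1))>K$ times the weight of any star.
\end{proof}

The function equal to $\lambda^{|\sigma|}$ on $\cD$ and to $0$ elsewhere satisfies $f(\sigma+v)\le\lambda f(\sigma)$.
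So for $s\ge2$ the factor $2^{46}s$ in Theorem~\ref{thm:nonuniform} cannot be replaced by any number smaller than $s$.

\end{document}
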